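\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,booktabs}
\usepackage[hidelinks]{hyperref}
\usepackage[paper=a4paper,margin=1.2in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dk}{d_{\mathrm{K}}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{informaltheorem}{Theorem}

\title[The Barbour--Hall constant]{Sharp lower bounds in Poisson approximation, the Barbour--Hall constant, and tails of Bernoulli sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60E15, 60F05; Secondary 60G50, 62E17.}

\begin{document}

\begin{abstract}
We find the best constant in the Barbour--Hall lower bound for Poisson approximation. If $S$ is a sum of independent Bernoulli variables with parameters $p_i$ and $\lambda=\sum p_i$, then the total variation distance from $S$ to the Poisson law of mean $\lambda$ is at least $\frac{5}{3e^2}\min\{1,\lambda^{-1}\}\sum p_i^2$, and $\frac5{3e^2}=0.2255\ldots$ cannot be increased. The constant obtained by Barbour and Hall in 1984 was $1/32$. For the Kolmogorov distance the same inequality holds with best constant $1/(2\sqrt{2\pi e})$. We also compute the best total variation constant for each mean of the form $r(r+1)$, $r\in\mathbb N$. The proofs rest on a criterion that reduces a tail inequality for all Bernoulli sums of a given mean to three explicit Poisson quantities.
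\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The number of successes in many independent trials, each unlikely to succeed, is approximately Poisson. Let $X_1,\dots,X_n$ be independent Bernoulli variables with parameters $p_1,\dots,p_n\in[0,1]$, not all zero. We call $S=X_1+\dots+X_n$ a \emph{Bernoulli sum} and write
\[
\lambda=\sum_{i=1}^n p_i,\qquad \lambda_2=\sum_{i=1}^n p_i^2,\qquad \theta=\frac{\lambda_2}{\lambda},
\]
so that $\E S=\lambda$ and $\Var S=\lambda(1-\theta)$. Let $Z_\lambda$ be Poisson with mean $\lambda$. The error of the approximation is usually measured by the total variation distance or the Kolmogorov distance,
\[
\dtv(S,Z_\lambda)=\sup_{A\subset\mathbb Z}|\PP(S\in A)-\PP(Z_\lambda\in A)|,\qquad
\dk(S,Z_\lambda)=\sup_{l\in\mathbb Z}|\PP(S\le l)-\PP(Z_\lambda\le l)|.
\]
After the work of Prokhorov \cite{Pro}, Le Cam \cite{LC}, Chen \cite{Chen} and others, Barbour and Hall \cite{BH} established the exact order of the first distance:
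\begin{equation}\label{BH}
\frac1{32}\min\Big\{1,\frac1\lambda\Big\}\lambda_2\;\le\;\dtv(S,Z_\lambda)\;\le\;\frac{1-e^{-\lambda}}{\lambda}\,\lambda_2\;\le\;\min\Big\{1,\frac1\lambda\Big\}\lambda_2 .
\end{equation}

The constants on the upper side are well understood. A single trial with $p_1\to0$ shows that the constant $1$ is optimal. Roos \cite{Roos} proved that the best constant in front of $\theta$, as $\theta\to0$, is $3/(4e)$. See \cite{Novak} for a survey.

On the lower side, Barbour, Holst and Janson \cite[Remark 3.2.2]{BHJ} stated without proof that $1/32$ can be replaced by $1/14$. Sason \cite{Sason} refined the argument of \cite{BH}, which applies the Stein--Chen identity to a smooth test function, by optimizing over a three-parameter family of such functions. His constant depends on $\lambda$ and tends to about $1/10.54$ as $\lambda\to\infty$. To our knowledge, the best constant in the lower bound of \eqref{BH} has remained unknown.

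\subsection{Asymptotic and extremal viewpoints}

The known asymptotics limit how large the constant can be. If $\theta\to0$ and $\lambda\to\infty$, then $\dtv(S,Z_\lambda)/\theta$ tends to
\[
\gamma:=\frac1{\sqrt{2\pi e}}=0.24197\ldots;
\]
see \cite{Pro,DP,Novak}. If $\lambda$ is fixed and $\max p_i\to0$, the ratio tends to an explicit function of $\lambda$ found by Deheuvels and Pfeifer \cite{DP}. This function oscillates, and at $\lambda=2$ it equals $5/(3e^2)$, which is less than $\gamma$.

To obtain a bound for all parameters with no error term, we treat the question as an extremal problem. For fixed $\lambda$, both $\PP(S\le l)$ and $\lambda_2=\lambda^2-2\sum_{i<j}p_ip_j$ are symmetric multi-affine polynomials in the $p_i$. A classical argument of Hoeffding \cite{Hoe} therefore reduces any linear inequality between them to shifted binomial laws. We use the first-order condition at an extremal point to dispose of the binomial laws. This leaves only shifted Poisson laws, and a monotonicity argument reduces those to the shift by one.

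\subsection{Main contributions}\leavevmode

\medskip
\noindent\textbf{1. The total variation distance (the Barbour--Hall constant).}

\begin{informaltheorem}[First part of Theorem \ref{main}]
Every Bernoulli sum satisfies
\[
\dtv(S,Z_\lambda)\ge\frac5{3e^2}\min\Big\{1,\frac1\lambda\Big\}\lambda_2 .
\]
The constant is optimal, and it is approached by $\Bin(n,2/n)$ as $n\to\infty$.
\end{informaltheorem}

The gap between the two sides of \eqref{BH} thus drops from a factor of $32$ to the optimal factor $3e^2/5<4.44$.

\medskip
\noindent\textbf{2. The Kolmogorov distance.}
The same inequality holds for $\dk$ with best constant $\gamma/2$. This constant is approached as the mean tends to infinity.

\medskip
\noindent\textbf{3. Prescribed mean.}
In Theorem \ref{fixed} we compute the infimum of $\dtv(S,Z_\lambda)/\theta$ for each of the means $\lambda=2,6,12,20,\dots$, and we find its limit as $\lambda\to\infty$. For other means we obtain only bounds on this infimum.

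\medskip
\noindent\textbf{4. One-sided tail inequalities.}
These results come from separate estimates for the two tails. Theorem \ref{tail} gives an explicit multiple of $\theta$ by which a tail of $S$ falls short of the corresponding Poisson tail.

\subsection*{Organization of the paper}
Section 2 contains Poisson identities and a lemma for passing from one mean to another. The tail inequalities are proved in Section 3 and the best constants are derived in Section 4. For the means between $2.25$ and $12$, the proof uses Poisson probabilities at fourteen values of $\lambda$, recorded in Table \ref{tab}.

\section{Preliminaries and Background}

For an integer-valued variable $X$ put $P_X(l)=\PP(X=l)$ and $F_X(l)=\PP(X\le l)$. For $X=Z_\mu$ we write $\pi_\mu$ and $F_\mu$, and we set $Z_0=0$. The backward difference is $\Delta f(l)=f(l)-f(l-1)$.

\subsection{The Poisson distribution}

Direct computation gives, for $\mu>0$,
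\begin{equation}\label{diff}
\Delta\pi_\mu(l)=\frac{\mu-l}{\mu}\,\pi_\mu(l),\qquad
\Delta^2\pi_\mu(l)=\frac{(\mu-l)^2-l}{\mu^2}\,\pi_\mu(l),
\end{equation}
as well as $\partial_\mu F_\mu=-\pi_\mu$ and $\partial_\mu\pi_\mu=-\Delta\pi_\mu$. Taylor's formula at $\mu-1$ then yields
\begin{equation}\label{taylor}
F_\mu(l)-F_{\mu-1}(l-1)=\int_0^1(1-s)\,\Delta\pi_{\mu-1+s}(l)\,ds,\qquad \mu\ge1.
\end{equation}
The next estimate adapts Birnbaum's bound for the Gaussian Mills ratio \cite{Bir}.

\begin{lemma}\label{mills}
For $\lambda>0$ and every integer $l\ge0$,
\[
5F_\lambda(l)\ge\big(4\sqrt\lambda-(\lambda-l)+1\big)\pi_\lambda(l),\qquad
5\big(1-F_\lambda(l)\big)\ge\big(4\sqrt\lambda-(l-\lambda)-1\big)\pi_\lambda(l).
\]
\end{lemma}

\begin{proof}
Write $Z=Z_\lambda$. The identity $\E(Z-\lambda)g(Z)=\lambda\E[g(Z+1)-g(Z)]$ gives
\begin{gather*}
\E[\lambda-Z;\,Z\le l]=\E[Z-\lambda;\,Z>l]=\lambda\pi_\lambda(l),\\
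\E[(Z-\lambda)^2;\,Z\le l]=\lambda F_\lambda(l)+\lambda(\lambda-l-1)\pi_\lambda(l),\\
\E[(Z-\lambda)^2;\,Z>l]=\lambda(1-F_\lambda(l))+\lambda(l+1-\lambda)\pi_\lambda(l).
\end{gather*}
Now expand $\E[(\lambda-Z-2\sqrt\lambda)^2;\,Z\le l]\ge0$ and $\E[(Z-\lambda-2\sqrt\lambda)^2;\,Z>l]\ge0$.
\end{proof}

\subsection{One-sided distances and change of mean}

For a Bernoulli sum $S$ of mean $\lambda$ let
\[
d^-(S)=\sup_l\big(F_\lambda(l)-F_S(l)\big),\qquad d^+(S)=\sup_l\big(F_S(l)-F_\lambda(l)\big).
\]
Then $\dk=\max\{d^-,d^+\}$, and testing on intervals gives $\dtv\ge d^-+d^+$.

\begin{defn}
Let $K^\pm(\lambda)$ be the infimum of $2d^\pm(S)/\theta$ over all Bernoulli sums of mean $\lambda$, and let $K=K^-+K^+$.
\end{defn}

With this notation,
\begin{equation}\label{distK}
\dtv(S,Z_\lambda)\ge\tfrac12K(\lambda)\,\theta,\qquad \dk(S,Z_\lambda)\ge\tfrac12K^-(\lambda)\,\theta .
\end{equation}

\begin{lemma}\label{transfer}
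Let $L$ be any of $K^-,K^+,K$. For all $\lambda,\mu>0$,
\begin{equation}\label{tr1}
L(\lambda)\ge L(\mu)\min\{\lambda/\mu,\ \mu/\lambda\}.
\end{equation}
Consequently, if $\mu\le\lambda\le\nu$, then
\begin{equation}\label{tr2}
L(\lambda)^2\ge L(\mu)L(\nu)\,\mu/\nu .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{tr1} for $K^\pm$. Let $S$ have mean $\lambda$.

If $\mu>\lambda$, add to $S$ an independent $\Bin(N,(\mu-\lambda)/N)$ variable. The resulting sum has mean $\mu$. As $N\to\infty$, the sum of its squared parameters tends to $\lambda_2$, and its distribution function tends uniformly to $F_S*\pi_{\mu-\lambda}$. Since $F_\mu=F_\lambda*\pi_{\mu-\lambda}$ and averaging does not increase a supremum, we get $2d^\pm(S)\ge K^\pm(\mu)\lambda_2/\mu$.

If $\mu<\lambda$, keep each success independently with probability $a=\mu/\lambda$. This turns $Z_\lambda$ into $Z_\mu$, and it turns $S$ into the Bernoulli sum $\widetilde S$ with parameters $ap_i$. For $l\ge0$ the function $j\mapsto\PP(\Bin(j,a)\le l)$ decreases from $1$ to $0$, so it is an average of functions $\mathbf 1_{\{j\le i\}}$. Hence $2d^\pm(S)\ge2d^\pm(\widetilde S)\ge K^\pm(\mu)\,a\theta$.
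\end{proof}

\subsection{The binomial limit}

Optimality will follow from a special case of the asymptotics in \cite{DP}. We include its short proof.

\begin{lemma}\label{limit}
Fix $\lambda>0$, and put $M^-=\max_l(\lambda-l)\pi_\lambda(l)$ and $M^+=\max_l(l-\lambda)\pi_\lambda(l)$. These maxima are attained at $l=\lfloor\lambda+\frac12\mp(\lambda+\frac14)^{1/2}\rfloor$, respectively. If $S\sim\Bin(n,\lambda/n)$ and $n\to\infty$, then
\[
\frac{\dtv(S,Z_\lambda)}\theta\to\frac{M^-+M^+}2,\qquad \frac{\dk(S,Z_\lambda)}\theta\to\frac{\max\{M^-,M^+\}}2 .
\]
\end{lemma}

\begin{proof}
By \eqref{diff}, $\Delta^2\pi_\lambda(l)$ is negative exactly when $l$ lies strictly between the numbers $\lambda+\frac12\mp(\lambda+\frac14)^{1/2}$. This locates the extrema of $\lambda\Delta\pi_\lambda(l)=(\lambda-l)\pi_\lambda(l)$ and shows that $\lambda\|\Delta^2\pi_\lambda\|_1=2(M^-+M^+)$. Uniformly on $|z|=2$,
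\[
n\Big[\big(1+\tfrac\lambda n(z-1)\big)^n-e^{\lambda(z-1)}\Big]\to-\tfrac12\lambda^2(z-1)^2e^{\lambda(z-1)} .
\]
Since $\theta=\lambda/n$, Cauchy's estimates give $(P_S-\pi_\lambda)/\theta\to-\frac\lambda2\Delta^2\pi_\lambda$ in $\ell_1$. Both limits follow.
\end{proof}

\section{One-Sided Tail Inequalities}

In this section $\lambda\ge1$ is fixed and $Z=Z_\lambda$. For an integer $k$ define
\begin{align*}
\kappa^-(\lambda,k)&=\min\Big\{(\lambda-k)\pi_\lambda(k),\ \ 2F_\lambda(k),\ \ 2\lambda\big(F_\lambda(k)-F_{\lambda-1}(k-1)\big)\Big\},\\
\kappa^+(\lambda,k)&=\min\Big\{(k-\lambda)\pi_\lambda(k),\ \ 2\big(1-F_\lambda(k)\big),\ \ 2\lambda\big(F_{\lambda-1}(k-1)-F_\lambda(k)\big)\Big\}.
\end{align*}

\begin{theorem}\label{tail}
Let $S$ be a Bernoulli sum of mean $\lambda\ge1$ and let $k$ be an integer.
\begin{enumerate}
\item[(i)] If $0\le k\le\lambda-1$, then $\PP(Z\le k)-\PP(S\le k)\ge\frac12\kappa^-(\lambda,k)\,\theta$.
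\item[(ii)] If $k\ge\lambda+1$, then $\PP(Z>k)-\PP(S>k)\ge\frac12\kappa^+(\lambda,k)\,\theta$.
\end{enumerate}
In particular, $K^\pm(\lambda)\ge\kappa^\pm(\lambda,k)$ for $k$ in the respective range.
\end{theorem}

For means slightly larger than $2$ we will need to average two neighbouring tails, so we work in a little more generality.

\begin{defn}\label{deftail}
Let $k$ be an integer and $0\le w\le\frac12$. A \emph{lower tail} is a functional
\[
T(X)=w\,\PP(X\le k-1)+(1-w)\,\PP(X\le k),\qquad\text{where } 0\le k\le\lambda-1 .
\]
An \emph{upper tail} is a functional
\[
T(X)=w\,\PP(X>k-1)+(1-w)\,\PP(X>k),\qquad\text{where } k\ge\lambda+1 .
\]
In both cases we put
\[
U(X)=w\,|\lambda-k+1|\,P_X(k-1)+(1-w)\,|\lambda-k|\,P_X(k).
\]
\end{defn}

For integers $0\le m\le\lambda$ let $Y_m=m+Z_{\lambda-m}$. The next proposition reduces the problem to these shifted Poisson variables.

\begin{proposition}\label{reduction}
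Let $T$ be a lower or an upper tail, and let $0<\kappa\le\min\{U(Z),2T(Z)\}$. Assume that
\begin{equation}\label{shift}
T(Z)-T(Y_m)\ge\frac{\kappa m}{2\lambda}\qquad\text{for all integers }1\le m\le\lambda .
\end{equation}
Then $T(Z)-T(S)\ge\frac12\kappa\theta$ for every Bernoulli sum $S$ of mean $\lambda$. Hence $K^-(\lambda)\ge\kappa$ if $T$ is a lower tail, and $K^+(\lambda)\ge\kappa$ if $T$ is an upper tail.
\end{proposition}

\subsection{Shifted binomial laws}

\begin{lemma}\label{binom}
Let $m\ge0$ and $n\ge1$ be integers and let $0<x<1$, with $m+nx=\lambda$. Let $S\sim m+\Bin(n,x)$ and $S'\sim m+\Bin(n-1,x)$. Then
\begin{equation}\label{kraw}
\Delta P_{S'}(l)=\frac{(\lambda-l)P_S(l)}{\Var S}\qquad\text{for all }l\in\mathbb Z,
\end{equation}
and every lower or upper tail satisfies
\begin{equation}\label{mlr}
T(S)\,U(Z)\le T(Z)\,U(S).
\end{equation}
\end{lemma}

\begin{proof}
Put $j=l-m$. Both sides of \eqref{kraw} vanish unless $0\le j\le n$. In that range,
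\[
P_{S'}(l)=\frac{n-j}{n(1-x)}P_S(l),\qquad P_{S'}(l-1)=\frac j{nx}P_S(l),
\]
and subtracting gives \eqref{kraw}.

Let $\rho(l)=P_S(l)/\pi_\lambda(l)$ for $l\ge0$. For $0\le j\le n$,
\[
\frac{\rho(l+1)}{\rho(l)}=\frac{n-j}{n-nx}\cdot\frac{1-m/\lambda}{1-m/(l+1)} .
\]
Both factors are at least $1$ if $l+1\le\lambda$, and both are at most $1$ if $l\ge\lambda$. Since $\rho$ vanishes outside $[m,m+n]$, it is nondecreasing on the integers in $[0,\lambda]$ and nonincreasing on those in $[\lambda,\infty)$.

For an upper tail, $T$ involves only the masses at points $l\ge k$, while $U$ involves those at $k-1\ge\lambda$ and $k$. Thus $T(S)\le\rho(k)T(Z)$ and $U(S)\ge\rho(k)U(Z)$, which proves \eqref{mlr}.

For a lower tail with $k=0$, both $T$ and $U$ are multiples of the mass at $0$, and \eqref{mlr} is an equality. If $k\ge1$, put $\delta=\lambda-k\ge1$ and
\[
W(X)=\delta T(X)-U(X)=\delta F_X(k-1)-w(\delta+1)P_X(k-1).
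\]
Because $w(\delta+1)\le\delta$, this is a nonnegative combination of the masses at points $l\le k-1$. Hence $W(S)\le\rho(k-1)W(Z)$, while $U(S)\ge\rho(k-1)U(Z)$. So $W(S)U(Z)\le W(Z)U(S)$, which is equivalent to \eqref{mlr}.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Proposition \ref{reduction}]
For an integer $N>\lambda$, let $M_N$ be the maximum of
\[
\Psi(p)=T(S)+\frac{\kappa}{2\lambda}\sum_{i=1}^Np_i^2
\]
over all $p\in[0,1]^N$ with $\sum p_i=\lambda$, where $S$ is the Bernoulli sum with parameters $p$. Appending zeros shows that $M_N$ is nondecreasing in $N$. We must prove that $M_N\le T(Z)$.

Put $D(X)=\pm\big(w\Delta P_X(k-1)+(1-w)\Delta P_X(k)\big)$, with the plus sign for a lower tail and the minus sign for an upper tail. The generating function of $X_i+X_j$ is $1+(p_i+p_j)(z-1)+p_ip_j(z-1)^2$. Therefore, when $p_i+p_j$ and all the other parameters are kept fixed,
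\begin{equation}\label{exchange}
\Psi(p)=\text{const}+p_ip_j\Big(D(S-X_i-X_j)-\frac\kappa\lambda\Big).
\end{equation}

We first apply Hoeffding's argument \cite{Hoe}. Among the maximizers choose one with the least $\sum p_i^2$. Suppose it has two different coordinates $p_i,p_j\in(0,1)$. Their product can be moved in both directions, so the bracket in \eqref{exchange} vanishes. Replacing $p_i,p_j$ by their average then gives a maximizer with smaller $\sum p_i^2$, a contradiction. Thus our maximizer has $m$ coordinates equal to $1$, has $n\ge0$ coordinates equal to some $x\in(0,1)$, and vanishes elsewhere.

\emph{Suppose that it has a zero coordinate $p_j$.} If $n=0$, then $S=\lambda$ is constant, $T(S)=0$, and $M_N=\kappa/2\le T(Z)$. If $n\ge1$, take $i$ with $p_i=x$. The product $p_ip_j$ can be increased, so \eqref{exchange} forces $D(S')\le\kappa/\lambda$, with $S'$ as in Lemma \ref{binom}. By \eqref{kraw}, $D(S')=U(S)/(\lambda(1-\theta))$. Hence
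\[
U(S)\le(1-\theta)\kappa\le(1-\theta)U(Z).
\]
Now \eqref{mlr} gives $T(S)\le(1-\theta)T(Z)$, and so
\[
M_N\le(1-\theta)T(Z)+\tfrac12\kappa\theta\le T(Z).
\]

If a zero coordinate occurs for infinitely many $N$, we are done by monotonicity. Otherwise there is an integer $0\le m\le\lambda$ such that, for infinitely many $N$, the maximizer corresponds to the law $m+\Bin\big(N-m,\frac{\lambda-m}{N-m}\big)$. Along these $N$,
\[
M_N\to T(Y_m)+\frac{\kappa m}{2\lambda}.
\]
The limit equals $T(Z)$ if $m=0$, and it is at most $T(Z)$ by \eqref{shift} if $m\ge1$. Monotonicity again completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
Take $w=0$ and $\kappa=\kappa^\pm(\lambda,k)$, which is positive by \eqref{diff} and \eqref{taylor}. By Proposition \ref{reduction} it suffices to verify \eqref{shift}. Put
\[
T_m=T(Y_m),\qquad I_m=T_{m-1}-T_m,\qquad c=\frac\kappa{2\lambda},\qquad A=\frac{2T_0}\kappa .
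\]
The definition of $\kappa$ gives $A\ge1$ and $I_1\ge c$. Since $T_0=A\lambda c$, condition \eqref{shift} reads $T_m\le(A\lambda-m)c$. We claim that
\begin{equation}\label{claim}
T_m\le(A\lambda-m)I_m\qquad\text{for }1\le m\le\lambda .
\end{equation}
The claim gives \eqref{shift} by induction on $m$. If $I_m\ge c$ we use the inductive hypothesis, and if $I_m<c$ we use \eqref{claim}.

If $T_m=0$, then $I_m\ge0$ and \eqref{claim} is trivial. So assume that $T_m>0$, which implies $V:=\lambda-m>0$. Put $q=k-m+1$ and $\delta=|\lambda-k|\ge1$.

\emph{The lower tail.} Here $m\le k$, so $q=V+1-\delta\ge1$. By \eqref{diff}, \eqref{taylor} and $\partial_\mu F_\mu=-\pi_\mu$,
\[
I_m=\int_0^1(1-s)\frac{\delta-1+s}{V+s}\,\pi_{V+s}(q)\,ds,\qquad T_{m-1}=\int_1^\infty\pi_{V+y}(q)\,dy .
\]
Therefore
\[
\frac{(V+1)I_m}{T_{m-1}}=\int_0^1(1-s)(\delta-1+s)\,\frac{V+1}{V+s}\left[\int_1^\infty\Big(\frac{V+y}{V+s}\Big)^{V+1-\delta}e^{s-y}\,dy\right]^{-1}ds .
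\]
For fixed $\delta$, the right-hand side is nonincreasing in $V\ge\delta$. Indeed, $(V+1)/(V+s)$ is nonincreasing, and the logarithm of the inner power is
\[
\frac{V+1-\delta}{V+s}\cdot(V+s)\log\Big(1+\frac{y-s}{V+s}\Big),
\]
a product of two nonnegative nondecreasing functions of $V$. Comparing with $m=1$, we obtain
\[
\frac{(V+1)I_m}{T_{m-1}}\ge\frac{\lambda I_1}{T_0}\ge\frac1A .
\]
Hence $T_m\le\big(A(\lambda-m+1)-1\big)I_m\le(A\lambda-m)I_m$, because $A\ge1$.

\emph{The upper tail.} Here $q=V+1+\delta$ and $T_m=\PP(Z_V\ge q)$. By \eqref{diff} and \eqref{taylor},
\[
\frac{VI_m}{\pi_V(q)}=\int_0^1(1-s)(\delta+1-s)\Big(1+\frac sV\Big)^{V+\delta}e^{-s}\,ds .
\]
This is nonincreasing in $V$, since $\delta\ge s$ and so
\[
\partial_V\Big[(V+\delta)\log\Big(1+\frac sV\Big)\Big]=\log\Big(1+\frac sV\Big)-\frac sV\cdot\frac{V+\delta}{V+s}\le0 .
\]
On the other hand,
\[
\frac{T_m}{\pi_V(q)}=1+\sum_{i\ge1}\prod_{a=1}^i\frac V{V+1+\delta+a}
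\]
is nondecreasing in $V$. Comparing with $m=1$ and using $T_1/I_1=T_0/I_1-1\le A\lambda-1$, we get
\[
\frac{T_m}{I_m}\le(\lambda-m)\,\frac{A\lambda-1}{\lambda-1}=A\lambda-1-(m-1)\frac{A\lambda-1}{\lambda-1}\le A\lambda-m .
\]
This proves \eqref{claim}.
\end{proof}

\section{The Best Constants}

We can now state our main results in full.

\begin{theorem}\label{main}
Every Bernoulli sum $S$ satisfies
\[
\dtv(S,Z_\lambda)\ge\frac5{3e^2}\min\Big\{1,\frac1\lambda\Big\}\lambda_2,\qquad
\dk(S,Z_\lambda)\ge\frac1{2\sqrt{2\pi e}}\min\Big\{1,\frac1\lambda\Big\}\lambda_2 .
\]
Neither constant can be increased.
\end{theorem}

\begin{theorem}\label{fixed}
Let $C(\lambda)$ be the infimum of $\dtv(S,Z_\lambda)/\theta$ over all Bernoulli sums of mean $\lambda$. If $\lambda=r(r+1)$ for a positive integer $r$, then
\[
C(\lambda)=\tfrac12\Big(r\,\pi_\lambda(r^2)+(r+1)\,\pi_\lambda\big((r+1)^2\big)\Big).
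\]
Moreover, $C(\lambda)\to1/\sqrt{2\pi e}$ as $\lambda\to\infty$ through the reals.
\end{theorem}

Put $c_0=10/(3e^2)=0.45111\ldots$. The main task is to show that
\begin{equation}\label{goal}
K(\lambda)\ge c_0\quad\text{and}\quad K^-(\lambda)\ge\gamma
\end{equation}
for all $\lambda\ge1$. We treat three ranges of $\lambda$ separately.

\subsection{Small means}

\begin{lemma}\label{small}
The inequalities \eqref{goal} hold for $1\le\lambda\le\frac94$.
\end{lemma}

\begin{proof}
Assume first that $2\le\lambda\le\frac94$. We apply Proposition \ref{reduction} twice, each time with $\kappa=U(Z_\lambda)$. Condition \eqref{shift} has to be checked for $m=1,2$.

Take the lower tail with $k=1$ and $1-w=2/(7-2\lambda)$, so that $\frac15\le w\le\frac13$. Writing $E=e^{-\lambda}/(7-2\lambda)$, we compute
\[
U(Z_\lambda)=3\lambda E,\qquad T(Z_\lambda)=7E,\qquad T(Y_1)=2eE,\qquad T(Y_2)=0 .
\]
The hypotheses become $3\lambda\le14$, $7-2e\ge\frac32$ and $7\ge3$, and all three hold. Thus
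\[
K^-(\lambda)\ge\alpha(\lambda):=\frac{3\lambda e^{-\lambda}}{7-2\lambda}.
\]

Next take the upper tail with $k=4$ and $w=\frac12$. Then
\[
U(Z_\lambda)=\beta(\lambda):=\frac{\lambda^3(12-\lambda^2)e^{-\lambda}}{48}.
\]
The function $\beta$ is log-concave on $(0,\sqrt{12})$ and $\beta'(2)=0$, so $\beta\le\beta(2)=\frac43e^{-2}<0.181$. At $\lambda=2$ we have $T(Z_2)=0.0977\ldots$, $T(Y_1)=0.0496\ldots$ and $T(Y_2)=0$, so the three hypotheses hold there. They persist on $[2,\frac94]$ for the following reasons.
\begin{itemize}
\item The tail $T(Z_\lambda)$ increases with $\lambda$, while $\beta(\lambda)$ decreases.
\item By \eqref{taylor}, $T(Z_\lambda)-T(Y_1)=\int_0^1(1-s)g(\lambda-1+s)\,ds$, where $g(\mu)=\beta(\mu)/\mu$. We need this to be at least $g(\lambda)/2$. Since $g$ is log-concave, the ratio $g(\lambda-1+s)/g(\lambda)$ is nondecreasing in $\lambda$.
\item The derivative of $T(Z_\lambda)$ in $\lambda$ is $\frac12(\pi_\lambda(3)+\pi_\lambda(4))\ge e^{-2}>\frac18$. The derivative of $T(Y_2)$ is $\frac12(\pi_{\lambda-2}(1)+\pi_{\lambda-2}(2))\le\frac12(\lambda-2)\le\frac18$. So $T(Z_\lambda)-T(Y_2)$ increases, while $\beta(\lambda)/\lambda$ decreases.
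\end{itemize}
Thus $K^+(\lambda)\ge\beta(\lambda)$.

On $[2,\frac94]$ we have
\[
(\log\alpha)'=\frac7{\lambda(7-2\lambda)}-1\ge\frac16,\qquad
(\log\beta)''=-\frac3{\lambda^2}-\frac{2(12+\lambda^2)}{(12-\lambda^2)^2}\ge-\frac32 .
\]
With $t=\lambda-2\in[0,\frac14]$, this gives $K^-(\lambda)\ge2e^{-2}>\gamma$ and
\[
e^2K(\lambda)\ge2\Big(1+\frac t6\Big)+\frac43\Big(1-\frac{3t^2}4\Big)=\frac{10}3+\frac t3-t^2\ge\frac{10}3 .
\]

Now let $1\le\lambda\le2$. Theorem \ref{tail} gives $K^-(\lambda)\ge\kappa^-(\lambda,0)=\lambda e^{-\lambda}\ge2e^{-2}>\gamma$, and \eqref{tr1} gives $K^+(\lambda)\ge\frac\lambda2\beta(2)$. Hence
\[
K(\lambda)\ge\lambda e^{-\lambda}+\tfrac23e^{-2}\lambda .
\]
The right-hand side is concave on $[1,2]$. It exceeds $0.458$ at $\lambda=1$ and equals $c_0$ at $\lambda=2$.
\end{proof}

\subsection{Large means}

For a positive integer $j$ put
\[
\mu_j=j+\sqrt j,\qquad\nu_j=j-\sqrt j,\qquad u_j=\sqrt j\,\pi_{\mu_j}(j),\qquad v_j=\sqrt j\,\pi_{\nu_j}(j).
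\]
For $j\ge2$, the numbers $\mu_j$ and $\nu_j$ are the two means for which $\Delta^2\pi_\lambda(j)=0$.

\begin{lemma}\label{special}
We have $K^-(\mu_j)\ge u_j$ for $j\ge4$, and $K^+(\nu_j)\ge v_j$ for $j\ge9$.
\end{lemma}

\begin{proof}
Put $t=\sqrt j$ and apply Theorem \ref{tail} with $k=j-1$. For $\lambda=j\pm t$, the first term in the definition of $\kappa^\mp(\lambda,k)$ is $(t\pm1)\pi_\lambda(j-1)=t\pi_\lambda(j)$, that is, $u_j$ or $v_j$. We show that the other two terms are at least as large. For the third term it suffices, by \eqref{taylor}, to check that
\begin{equation}\label{slope}
|\Delta\pi_\mu(j-1)|\ge|\Delta\pi_\lambda(j-1)|\qquad\text{for }\lambda-1\le\mu\le\lambda .
\end{equation}

Let $\lambda=\mu_j$, with $t\ge2$. By Lemma \ref{mills}, the second term is at least the first if $8\sqrt\lambda+2\ge7(t+1)$. This holds because $\sqrt\lambda\ge t+\frac25$. For $\mu\ge\lambda-1$ we have $\mu-(j-1)\ge t$. So $\Delta\pi_\mu(j-1)$ is positive, and its derivative $-\Delta^2\pi_\mu(j-1)$ is negative by \eqref{diff}. This gives \eqref{slope}.

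Let $\lambda=\nu_j$, with $t\ge3$. By Lemma \ref{mills}, the second term is at least the first if $8\sqrt\lambda-2\ge7(t-1)$. This holds because $\sqrt\lambda\ge t-1\ge2$. The left-hand side of \eqref{slope} is a constant multiple of $(j-1-\mu)\mu^{j-2}e^{-\mu}$, which is log-concave. So it is enough to consider $\mu=\lambda-1$. There the logarithm of the ratio of the two sides of \eqref{slope} is
\begin{align*}
\log\frac t{t-1}+1+(t^2-2)\log\Big(1-\frac1\lambda\Big)&\ge\frac2{2t-1}+1-\frac{t^2-2}{t^2-t-1}\\
&=\frac{t-3}{(2t-1)(t^2-t-1)}\ge0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{large}
The inequalities \eqref{goal} hold for $\lambda\ge12$. Moreover, $u_j,v_j\to\gamma$ as $j\to\infty$, and $\liminf_{\lambda\to\infty}K^\pm(\lambda)\ge\gamma$.
\end{lemma}

\begin{proof}
Put $\varepsilon=j^{-1/2}$. By Stirling's formula, for $j\ge2$,
\begin{equation}\label{stirling}
\sqrt j\,\pi_{j\pm\sqrt j}(j)=\frac1{\sqrt{2\pi}}\exp\Big(\frac{\log(1\pm\varepsilon)\mp\varepsilon}{\varepsilon^2}-\eta_j\Big),\qquad0<\eta_j<\frac{\varepsilon^2}{12}.
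\end{equation}
Hence $u_j,v_j\to\gamma$. The assertion about the lower limits follows from Lemma \ref{special} and \eqref{tr2}.

Note that $\mu_9=\nu_{16}=12$. Since $\log(1+\varepsilon)\ge\varepsilon-\frac{\varepsilon^2}2+\frac{\varepsilon^3}3-\frac{\varepsilon^4}4$, for $j\ge9$ we have
\[
u_j\ge\gamma e^{(\varepsilon-\varepsilon^2)/3}\ge\gamma e^{2/(3j)} .
\]
Also $\mu_j/\mu_{j+1}\ge j/(j+1)\ge e^{-1/j}$. So for $\mu_j\le\lambda\le\mu_{j+1}$, inequality \eqref{tr2} gives
\[
K^-(\lambda)^2\ge\gamma^2\exp\Big(\frac2{3j}+\frac2{3(j+1)}-\frac1j\Big)\ge\gamma^2 .
\]

The function $\varepsilon^{-2}(\log(1-\varepsilon)+\varepsilon)-\varepsilon^2/12$ is decreasing. Evaluating it at $\varepsilon=\frac14$, we get from \eqref{stirling} that $v_j>0.2171$ for $j\ge16$. The function $\log(j-\sqrt j)$ is concave, so $\nu_j/\nu_{j+1}\ge\nu_{16}/\nu_{17}>0.931$ for $j\ge16$. By \eqref{tr2}, for all $\lambda\ge12$,
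\[
K^+(\lambda)\ge0.2171\sqrt{0.931}>0.2094 .
\]
Therefore $K(\lambda)>0.2419+0.2094>c_0$.
\end{proof}

\subsection{Intermediate means}

\begin{lemma}\label{middle}
The inequalities \eqref{goal} hold for $\frac94\le\lambda\le12$.
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\toprule
$\lambda$ & $a$ & $b$ & $\kappa^-(\lambda,a)$ & $\kappa^+(\lambda,b)$ & sum\\
\midrule
2.5 & 1 & 4 & 0.307 & 0.200 & 0.507\\
2.9 & 1 & 4 & 0.303 & 0.178 & 0.481\\
3.3 & 1 & 5 & 0.279 & 0.204 & 0.483\\
3.5 & 1 & 5 & 0.264 & 0.198 & 0.462\\
3.9 & 2 & 6 & 0.292 & 0.201 & 0.493\\
4.4 & 2 & 6 & 0.285 & 0.197 & 0.482\\
4.8 & 2 & 7 & 0.265 & 0.210 & 0.475\\
5.5 & 3 & 8 & 0.283 & 0.209 & 0.492\\
6.5 & 4 & 9 & 0.279 & 0.214 & 0.493\\
7.6 & 5 & 10 & 0.273 & 0.212 & 0.485\\
8 & 5 & 11 & 0.274 & 0.214 & 0.488\\
9 & 6 & 12 & 0.273 & 0.218 & 0.491\\
10 & 7 & 13 & 0.268 & 0.218 & 0.486\\
11.5 & 8 & 15 & 0.268 & 0.220 & 0.488\\
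\bottomrule
\end{tabular}
\medskip
\caption{The constants of Theorem \ref{tail}, rounded down to three decimals.}
\label{tab}
\end{table}

\begin{proof}
The entries of Table \ref{tab} are direct evaluations of the formulas defining $\kappa^\pm$. By Theorem \ref{tail}, its last three columns are lower bounds for $K^-$, $K^+$ and $K$ at the listed means.

For any two consecutive means $\mu<\nu$ of the table, these bounds give
\[
K(\mu)K(\nu)\frac\mu\nu>0.2039>c_0^2,\qquad K^-(\mu)K^-(\nu)\frac\mu\nu\ge0.264^2\cdot\frac{11}{13}>\gamma^2 .
\]
In the first inequality the tightest case is $\mu=4.8$, $\nu=5.5$. By \eqref{tr2}, this proves \eqref{goal} on $[2.5,11.5]$.

On the two remaining intervals we use \eqref{tr1}. For $2.25\le\lambda\le2.5$ it gives $K(\lambda)\ge0.9\cdot0.507>c_0$ and $K^-(\lambda)\ge0.9\cdot0.307>\gamma$. For $11.5\le\lambda\le12$ it gives $K(\lambda)\ge\frac{23}{24}\cdot0.488>c_0$ and $K^-(\lambda)\ge\frac{23}{24}\cdot0.268>\gamma$.
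\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{small}, \ref{large} and \ref{middle} establish \eqref{goal} for all $\lambda\ge1$. For $\lambda<1$, inequality \eqref{tr1} with $\mu=1$ gives $K(\lambda)\ge c_0\lambda$ and $K^-(\lambda)\ge\gamma\lambda$. Since $\min\{\lambda,1\}\,\theta=\min\{1,1/\lambda\}\,\lambda_2$, both inequalities follow from \eqref{distK}.

For optimality, let $\lambda=r(r+1)$ with $r$ a positive integer. Then $\lambda=\mu_{r^2}=\nu_{(r+1)^2}$, and in Lemma \ref{limit} we have
\begin{equation}\label{Mpm}
M^-=u_{r^2},\qquad M^+=v_{(r+1)^2}.
\end{equation}
For $r=1$ these equal $2e^{-2}$ and $\frac43e^{-2}$. So $\dtv(S,Z_2)/\theta\to5/(3e^2)$ for $S\sim\Bin(n,2/n)$. For general $r$, the ratio $\dk(S,Z_\lambda)/\theta$ for $S\sim\Bin(n,\lambda/n)$ tends to $\frac12\max\{u_{r^2},v_{(r+1)^2}\}$. By Lemma \ref{large}, this tends to $\gamma/2$ as $r\to\infty$.
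\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
By \eqref{distK} and Lemma \ref{limit},
\[
\tfrac12K(\lambda)\le C(\lambda)\le\tfrac12(M^-+M^+).
\]
Let $\lambda=r(r+1)$. Then $K(\lambda)\ge u_{r^2}+v_{(r+1)^2}$, by Lemma \ref{small} if $r=1$ and by Lemma \ref{special} if $r\ge2$. In view of \eqref{Mpm} the two bounds coincide, which gives the stated formula.

As $\lambda\to\infty$, the maxima $M^\pm$ are attained at $l=\lambda\pm\sqrt\lambda+O(1)$, so they tend to $\gamma$ by the local central limit theorem. Together with Lemma \ref{large}, this shows that $C(\lambda)\to\gamma$.
\end{proof}

\end{document}
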